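# Exactly conservative and minimax-optimal estimation of the sharp variance bounds in randomized experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aronow, Green and Lee (2014) proved that a plug-in estimator is consistent for the sharp bounds on the variance of the difference in means. Unlike Neyman's estimator, theirs can underestimate the variance in expectation. We construct an estimator that is conservative for every finite population, unbiased under constant effects, and consistent for the sharp bound. We prove a finite-sample error bound for both estimators with no assumptions on the outcomes. When the arms have size proportional to the population, this bound is minimax optimal up to constants for every tail envelope. In that regime we also find the necessary and sufficient condition for consistency of the plug-in interval.

## 1. Setting and previous results

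A population is a pair of fixed vectors $y_1,y_0\in\mathbb R^N$. The arms $A_1,A_0$ are uniformly random disjoint subsets of $\{1,\dots,N\}$ of sizes $n_1,n_0$, where $n_1+n_0\le N$. We observe $y_z[A_z]$, the restriction of $y_z$ to $A_z$. Throughout, $m=\min(n_1,n_0)\ge4$.

For $x\in\mathbb R^j$, let $F_x$ be its empirical distribution function, $s^2(x)$ its variance with divisor $j-1$, and $\|x\|^2=j^{-1}\sum_i x_i^2$. The Euclidean norm is $|x|$. Put
$$S_z^2=s^2(y_z),\qquad s_z^2=s^2(y_z[A_z]),\qquad S_\tau^2=s^2(y_1-y_0),\qquad a_z=\frac1{n_z}-\frac1N .$$
The difference in means $\hat\tau$ is unbiased for $\tau=\bar y_1-\bar y_0$ and has variance
$$V=\sum_z\frac{S_z^2}{n_z}-\frac{S_\tau^2}{N}.$$
Neyman's estimator $\hat V^{\rm Ney}=\sum_z s_z^2/n_z$ has bias $S_\tau^2/N\ge0$ [1].

Let $c(F,G)$ be the covariance of $F^{-1}(U)$ and $G^{-1}(U)$ for $U$ uniform on $(0,1)$. Let $G^-$ be the reflection of $G$ about zero. Write $F_z=F_{y_z}$ and $\hat F_z=F_{y_z[A_z]}$. The sharp bounds on $V$ given the marginals are [2]
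$$V^H=\sum_z a_zS_z^2+\frac{2c(F_1,F_0)}{N-1},\qquad V^L=\sum_z a_zS_z^2-\frac{2c(F_1,F_0^-)}{N-1}.$$
The plug-in estimators $\hat V^H,\hat V^L$ replace $S_z^2,F_z$ by $s_z^2,\hat F_z$.

The best previous results known to me are the following.

* **Consistency.** Aronow, Green and Lee [2, Proposition 1] prove that both plug-in errors are $o_P(1/N)$. They assume (1) positive limiting arm proportions, (2) a weak limit of the joint outcome distribution, (3) convergence of the marginals at the atoms of the limit, and (4) uniform square-integrability. For bounded outcomes, their Proposition 2 bounds the probability of an error above $\varepsilon/N$ by $O(1/N)$.
* **Extensions.** Mikhaeil and Green [3] remove condition (3) and allow regression adjustment. Wang, Wang, Miao and Zhou [4] allow covariates and need no limit law, but assume bounded fourth moments. Yu, Zhu and Liu [5] treat stratified experiments under bounded moments of order above four.
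* **Conservativeness.** Harshaw, Middleton and Sävje [6] and Klosin and Roth [7] study conservative estimators that are quadratic forms. They show that Neyman's is admissible in that class.

The plug-in estimator is not conservative. Take $n_1=n_0=N/2$ and $y_1=y_0=(1,0,\dots,0)$. One observed arm is always constant, so $c(\hat F_1,\hat F_0)=0$ and $E\hat V^H=V/2$.

## 2. New results

### The estimator

For $x\in\mathbb R^j$, let $q(x)$ be the vector obtained by sorting $x$ increasingly, subtracting its mean, and dividing by $\sqrt{j-1}$. Then
$$|q(x)|^2=s^2(x),\qquad \langle q(x),q(x')\rangle=\tfrac{j}{j-1}\,c(F_x,F_{x'}).\tag{1}$$
With $\Delta(y_1,y_0)=|q(y_1)-q(y_0)|^2$, it follows that
$$V^H=\sum_z\frac{S_z^2}{n_z}-\frac{\Delta(y_1,y_0)}N,\qquad V^L=\sum_z\Big(\frac1{n_z}-\frac2N\Big)S_z^2+\frac{\Delta(y_1,-y_0)}N.\tag{2}$$

Fix an integer block size $2\le k\le m/2$. The default is $k=\lfloor m/2\rfloor$. Let $T(y_1,y_0)$ be the average of
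$$\big\langle\, q(y_1[B_1])-q(y_0[B_0]),\ q(y_1[B_1'])-q(y_0[B_0'])\,\big\rangle\tag{3}$$
over all choices of disjoint $k$-sets $B_1,B_1'\subset A_1$ and $B_0,B_0'\subset A_0$. Define
$$\tilde V^H=\sum_z\frac{s_z^2}{n_z}-\frac{T(y_1,y_0)}N,\qquad \tilde V^L=\sum_z\Big(\frac1{n_z}-\frac2N\Big)s_z^2+\frac{T(y_1,-y_0)}N.$$

**Theorem 1 (exact conservativeness).** For every population:

(a) $E\tilde V^L\le V\le E\tilde V^H$.

(b) $E\tilde V^H-V\le S_\tau^2/(N-k)$. In particular, $\tilde V^H$ is unbiased under constant effects.

(c) For every assignment, $\tilde V^L\le\sum_z a_zs_z^2\le\tilde V^H$. In particular, $\tilde V^H\ge0$.

### Error bounds

From now on, $(W,\theta)$ denotes any of the four pairs
$$(\hat V^H,V^H),\quad(\hat V^L,V^L),\quad(\tilde V^H,V^H),\quad(\tilde V^L,V^L).$$
For $x\in\mathbb R^N$, put $\nu_x(t)=N^{-1}\#\{i:|x_i|>t\}$ and
$$\psi_k(u)=\min\{2u,\sqrt{u/k}\},\qquad \Lambda_k(x)=\int_0^\infty t\,\psi_k(\nu_x(t))\,dt .$$
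Adding a constant to $y_1$ or $y_0$ changes neither $W$ nor $\theta$, so the outcomes may be centered before applying any bound.

**Theorem 2 (finite-sample error).** For every population,
$$E|W-\theta|\le108\sum_z\frac{\Lambda_k(y_z)}{n_z}.\tag{4}$$
For every $b\ge0$,
$$\Lambda_k(x)\le\frac{b\|x\|}{\sqrt k}+\frac1N\sum_i x_i^2\,1\{|x_i|>b\}.\tag{5}$$
If all outcomes lie in $[0,R]$, then for every $t>0$,
$$P\big(m|W-\theta|>R^2(108/\sqrt k+t)\big)\le2e^{-mt^2/810}.\tag{6}$$

With the default $k$, (4) and (5) give $m\,E|W-\theta|\to0$ whenever $m\to\infty$ and the outcomes are uniformly square-integrable. Thus the first three conditions of [2] are unnecessary for consistency. Inequality (6) replaces their $O(1/N)$ tail bound by an exponential one.

In the next two theorems $k$ is the default and $m\ge\delta N$ for a fixed $\delta>0$, as in [2]. For an envelope $h_1\ge\dots\ge h_N\ge0$, let $\mathcal P(h)$ be the class of populations in which the $i$th largest absolute entry of $y_z$ is at most $h_i$, for all $i$ and $z$. Put
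$$\Gamma(h)=\sum_{i=1}^N\frac{h_i^2}{\sqrt i}.$$
An *estimator* means any real function of the assignment and the observed outcomes.

**Theorem 3 (minimax optimality).** For every envelope $h$,
$$\frac{\Gamma(h)}{800N^2}\ \le\ \inf_{\hat\theta}\sup_{\mathcal P(h)}|E\hat\theta-\theta|\ \le\ \sup_{\mathcal P(h)}E|W-\theta|\ \le\ \frac{200\,\Gamma(h)}{\delta^{3/2}N^2},$$
where the infimum is over all estimators. Over the class $\max_z N^{-1}\sum_i|y_{zi}|^p\le1$, the minimax value of $N\,E|\hat\theta-\theta|$ has order
$$\begin{cases}N^{-(1-2/p)},&2<p<4,\\ \sqrt{(\log N)/N},&p=4,\\ N^{-1/2},&p>4.\end{cases}$$
The constants depend only on $p$ and $\delta$, and $W$ attains these rates.

Exact conservativeness therefore costs nothing in rate. Under the common assumption of bounded fourth moments, no estimator attains the root-$N$ rate.

**Theorem 4 (the exact condition for consistency).** Consider a sequence of populations with $N\to\infty$ and $S_1^2+S_0^2>0$. Then
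$$\frac{|\hat V^H-V^H|+|\hat V^L-V^L|}{V^H}\to0\ \text{ in probability}$$
if and only if
$$\frac{\max_{z,i}(y_{zi}-\bar y_z)^2}{\sum_{z,i}(y_{zi}-\bar y_z)^2}\to0.\tag{7}$$
Under (7), $E|W-\theta|/V^H\to0$ for all four pairs.

For example, (7) holds if $\lfloor\sqrt N\rfloor$ units have outcomes $N^{1/4}$ and the rest have outcomes zero. These populations violate the moment assumptions of [2–5].

Finally, the denominator $N-k$ in Theorem 1(b) cannot be replaced by $N$ for any conservative estimator that ever improves on Neyman's.

**Proposition 5 (admissibility among all estimators).** If $V\le E\hat\theta\le E\hat V^{\rm Ney}$ for every population, then $E\hat\theta=E\hat V^{\rm Ney}$ for every population.

### Sources of ideas and scope

By polarization, (3) is a combination of four squared transport distances between blocks. Such combinations are used to debias transport costs for independent samples by Salimans et al. [8] and Fatras et al. [9]; see also Papp and Sherlock [10]. The new point is that this combination has exact one-sided properties under randomization, whatever the coupling of the potential outcomes. Ji, Lei and Spector [11] obtain one-sided validity under independent sampling by a different route, using duality.

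Tail integrals like $\Lambda_k$ occur in bounds for empirical Wasserstein distances [12], and heavy-tailed transport costs are studied in [13]. Both concern independent samples.

Theorem 1 concerns expectations and does not assert finite-sample coverage. I do not treat the covariate-conditional bounds of [4] or the many-strata regime of [5]. The constants are not optimized.

## 3. Proof of Theorem 1

Hoeffding's covariance identity [14, Lemma 2] gives
$$c(F,G)=\iint K(F(s),G(t))\,ds\,dt,\qquad K(u,v)=\min(u,v)-uv\ge0.\tag{8}$$
Thus the inner products in (1) are nonnegative. By the rearrangement inequality, sorting two vectors does not increase their distance. Hence
$$|q(x)-q(x')|^2\le s^2(x-x').\tag{9}$$
The same fact and Cauchy–Schwarz give, for later use,
$$|c(F,F_x)-c(F,F_{x'})|\le \operatorname{sd}(F)\,\|x-x'\|.\tag{10}$$
We also use that the average of $s^2(x[B])$ over all $k$-subsets $B$ is $s^2(x)$.

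Draw the assignment, and then draw the four blocks in (3) uniformly. Any two of these blocks have the same joint law as a uniformly random pair $(B,B')$ of disjoint $k$-subsets of $\{1,\dots,N\}$. Expand (3) into four inner products, replace the pair of blocks in each by $(B,B')$, and recombine. This gives
$$ET(y_1,y_0)=E\langle D(B),D(B')\rangle,\qquad D(B)=q(y_1[B])-q(y_0[B]).\tag{11}$$
The vector $D(B)$ is unobservable, but (9) shows that
$$E|D(B)|^2\le E\,s^2\big((y_1-y_0)[B]\big)=S_\tau^2.\tag{12}$$

**(a)** Cauchy–Schwarz in (11) gives $ET(y_1,y_0)\le S_\tau^2$. Therefore
$$E\tilde V^H-V=\frac{S_\tau^2-ET(y_1,y_0)}N\ge0.$$
Likewise $ET(y_1,-y_0)\le s^2(y_1+y_0)$. Since
$$V=\sum_z\Big(\frac1{n_z}-\frac2N\Big)S_z^2+\frac{s^2(y_1+y_0)}N,$$
we obtain $E\tilde V^L\le V$.

**(b)** The Kneser graph joins disjoint $k$-subsets of an $N$-set. It has degree $\binom{N-k}{k}$ and least eigenvalue $-\binom{N-k-1}{k-1}$ [15]. Applying this to each coordinate of $D$ gives
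$$ET(y_1,y_0)\ge-\frac{k}{N-k}E|D(B)|^2\ge-\frac k{N-k}S_\tau^2 .$$
Substitute into the expression for the bias in (a).

**(c)** The inner product (3) is at most half the sum of the squared norms of its two arguments. Since inner products of $q$-vectors are nonnegative, this is at most half the sum of the four block variances. Averaging gives $T(y_1,\pm y_0)\le s_1^2+s_0^2$, which is (c). ∎

## 4. Proof of Theorem 2

**Lemma 6.** Let $x,y\in\mathbb R^N$. Let $B,B'$ be simple random samples without replacement, each of size at least $k\ge2$, with arbitrary dependence between them. For constants $\rho,\rho'\in[1,k/(k-1)]$,
$$E\big|\rho\,c(F_{x[B]},F_{y[B']})-\rho'c(F_x,F_y)\big|\le36\sqrt{\Lambda_k(x)\Lambda_k(y)}\le18\{\Lambda_k(x)+\Lambda_k(y)\}.$$

*Proof.* Fix $s,t$. Put $u=F_x(s)$ and $v=F_y(t)$, and let $\hat u,\hat v$ be their sample versions. Write $u^*=\min(u,1-u)$. Since $\hat u\in[0,1]$ has mean $u$ and variance at most $u(1-u)/k$, we have $E|\hat u-u|\le\psi_k(u^*)$. The same holds for $v$. We claim that
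$$E|K(\hat u,\hat v)-K(u,v)|\le2\min\{\psi_k(u^*),\psi_k(v^*)\}.\tag{13}$$

By symmetry assume $u^*\le v^*$. If $u^*=0$, both values of $K$ vanish. Otherwise, note that $K(u,\cdot)$ is concave with values in $[0,u^*]$. Its chord slope from $v$ to any other point lies between its chord slopes from $v$ to $0$ and from $v$ to $1$. That slope therefore has absolute value at most $u^*/v^*$. Also, $K$ is 1-Lipschitz in its first argument. Hence
$$|K(\hat u,\hat v)-K(u,v)|\le|\hat u-u|+\frac{u^*}{v^*}|\hat v-v|.$$
Taking expectations proves (13), because $\psi_k(w)/w$ is nonincreasing.

For almost every $s$ we have $F_x(s)^*\le\nu_x(|s|)$, and similarly for $y$. Integrate (13), using the first term of the minimum where $|t|\le|s|$ and the second elsewhere. By (8),
$$E|c(F_{x[B]},F_{y[B']})-c(F_x,F_y)|\le8\{\Lambda_k(x)+\Lambda_k(y)\}.$$

Since $\psi_k(u)\ge u/\sqrt k$ on $[0,1]$, we have $\|x\|^2\le2\sqrt k\,\Lambda_k(x)$. Thus
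$$0\le c(F_x,F_y)\le\|x\|\|y\|\le\sqrt k\,\{\Lambda_k(x)+\Lambda_k(y)\}.$$
Now $\rho\le2$ and $|\rho-\rho'|\le1/(k-1)$. These give the additive bound with constant $16+\sqrt k/(k-1)\le18$.

Replacing $(x,y)$ by $(\lambda x,y/\lambda)$ leaves the left side of the lemma unchanged, while $\Lambda_k(\lambda x)=\lambda^2\Lambda_k(x)$. Optimizing over $\lambda>0$ gives the geometric-mean bound. ∎

**Proof of (4).** Write $\lambda_z=\Lambda_k(y_z)=\Lambda_k(-y_z)$. Lemma 6 with $B=B'=A_z$ gives $E|s_z^2-S_z^2|\le36\lambda_z$. Applying it to the four inner products in (3), through (1), and averaging gives
$$E|T(y_1,\pm y_0)-\Delta(y_1,\pm y_0)|\le72(\lambda_1+\lambda_0).$$
In each estimator, the coefficient of $s_z^2$ has absolute value at most $1/n_z$. By (2), the errors of $\tilde V^H$ and $\tilde V^L$ are at most $\sum_z(36/n_z+72/N)\lambda_z$ in mean. For the plug-in estimators, Lemma 6 with $\rho=\rho'=N/(N-1)$ gives $\sum_z(36/n_z+36/N)\lambda_z$. Both bounds imply (4).

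**Proof of (5).** For $t\le b$, use $\psi_k(u)\le\sqrt{u/k}$ and $\nu_x(t)\le\|x\|^2/t^2$. For $t>b$, use $\psi_k(u)\le2u$.

**Proof of (6).** Change one observed value in arm $z$ within $[0,R]$. This changes $s_z^2$ by at most $R^2/n_z$. By (8), it changes the plug-in covariance by at most $R^2/n_z$.

The value lies in $B_z\cup B_z'$ for a fraction $2k/n_z$ of the block choices. For these choices it affects two of the four inner products, each by at most $R^2/(k-1)$. So $T$ changes by at most $8R^2/n_z$, and $W$ changes by at most $9R^2/n_z^2$.

Generate the arms from a uniform permutation, revealing first the smaller arm and then the larger, of size $M$. Two choices for the next entry can be coupled by one transposition with a later entry. The Doob martingale of $W$ therefore has $m$ increments bounded by $18R^2/m^2$, followed by $M$ increments bounded by $9R^2/M^2$. The squares of these bounds sum to at most $405R^4/m^3$. Azuma's inequality gives
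$$P(m|W-EW|>R^2t)\le2e^{-mt^2/810}.$$
Finally, $\Lambda_k(y_z)\le R^2/(2\sqrt k)$, so (4) gives $m|EW-\theta|\le108R^2/\sqrt k$. ∎

**Computation.** One may replace $T$ by an average over any fixed number of uniformly drawn block choices, each costing four sorts. Theorem 1(a), Theorem 1(b) and (4) remain true, since their proofs apply to each draw.

## 5. Proofs of Theorem 3 and Proposition 5

Both impossibility results use the following observation.

> **Two couplings.** Let $\xi\in\mathbb R^N$ be random with independent coordinates, and let $\xi'$ be an independent copy. The random populations $(\xi,\xi)$ and $(\xi,\xi')$ produce the same law of observed data.

This holds because each unit reveals at most one outcome.

**Upper bound in Theorem 3.** On $\mathcal P(h)$,
$$\sqrt{N\nu_{y_z}(t)}\le\sum_i(\sqrt i-\sqrt{i-1})\,1\{h_i>t\}\le\sum_i\frac{1\{h_i>t\}}{\sqrt i}.$$
Integrating gives
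$$\Lambda_k(y_z)\le\frac{\Gamma(h)}{2\sqrt{kN}}.\tag{14}$$
Apply (4) with $n_z\ge\delta N$, $k\ge\delta N/3$ and $108\sqrt3<200$. The middle inequality of the theorem follows by taking $\hat\theta=W$.

**Lower bound.** First take $\theta=V^H$. Let $J$ be the largest integer with $2^{J+1}-1\le N$. For $0\le j\le J$, put
$$g_j=h_{2^{j+1}-1},\qquad d_j=g_j-g_{j+1},\qquad\text{where } g_{J+1}=0.$$
For $2^j\le i<2^{j+1}$, set $\xi_i=g_{j+1}+d_j\omega_i$, where the $\omega_i$ are independent Bernoulli$(1/2)$ variables. Set the remaining coordinates to zero. Then $0\le\xi_i\le h_i$, so both $(\xi,\xi)$ and $(\xi,\xi')$ lie in $\mathcal P(h)$.

Any estimator has the same overall mean under these two random populations. By (2), the means of $V^H$ differ by $E\Delta(\xi,\xi')/N$. Therefore
$$\sup_{\mathcal P(h)}|E\hat\theta-V^H|\ge\frac{E\Delta(\xi,\xi')}{2N}.\tag{15}$$

Let $Y_j=\sum_{2^j\le i<2^{j+1}}(\omega_i-\omega_i')$. The groups of coordinates occupy the consecutive value ranges $[g_{j+1},g_j]$, so sorting can be done within groups. Hence
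$$(N-1)\Delta(\xi,\xi')=\sum_jd_j^2|Y_j|-\frac1N\Big(\sum_jd_jY_j\Big)^2.$$
The $Y_j$ are independent, and $Y_j$ is half a sum of $2^{j+1}$ independent signs. Thus $EY_j^2=2^j/2$ and $EY_j^4\le3(EY_j^2)^2$. Hölder's inequality gives $E|Y_j|\ge\sqrt{2^j/6}$. Since $2^j\le N$ and $N\ge8$,
$$(N-1)E\Delta(\xi,\xi')\ge\Big(\frac1{\sqrt6}-\frac1{2\sqrt N}\Big)\sum_j2^{j/2}d_j^2\ge\frac15\sum_j2^{j/2}d_j^2.\tag{16}$$

It remains to compare the last sum with $\Gamma(h)$. Set $d_j=0$ for $j>J$. Then
$$2^{j/4}g_j=\sum_{r\ge0}2^{-r/4}\cdot2^{(j+r)/4}d_{j+r}.$$
Minkowski's inequality and $(1-2^{-1/4})^{-2}<40$ give $\sum_j2^{j/2}g_j^2\le40\sum_j2^{j/2}d_j^2$.

The index ranges $2^{j+1}-1\le i\le2^{j+2}-2$, for $0\le j\le J$, cover $\{1,\dots,N\}$. The $j$th range has $2^{j+1}$ elements, and on it $h_i\le g_j$ and $i\ge2^j$. Hence
$$\Gamma(h)\le2\sum_j2^{j/2}g_j^2\le80\sum_j2^{j/2}d_j^2.$$
Together with (15) and (16), this gives the lower bound $\Gamma(h)/(800N^2)$. For $\theta=V^L$, use $(\xi,-\xi)$ and $(\xi,-\xi')$ and the second formula in (2).

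**Moment classes.** Let $r=p/(p-2)$, the exponent conjugate to $p/2$. Hölder's inequality and its equality case give
$$\max\Big\{\Gamma(h):\sum_ih_i^p\le N\Big\}=N^{2/p}\Big(\sum_{i=1}^Ni^{-r/2}\Big)^{1/r}.\tag{17}$$
The maximizer has $h_i^2\propto i^{-(r-1)/2}$, so it is a valid envelope. Its class $\mathcal P(h)$ lies inside the moment class, which gives the lower bound. For the upper bound, apply (14) to each $y_z$ with its own sorted absolute values as the envelope. Finally, (17) has order $N^{2/p}$ for $p<4$, order $\sqrt{N\log N}$ for $p=4$, and order $\sqrt N$ for $p>4$. ∎

**Proof of Proposition 5.** Let $g(y_1,y_0)=E\hat V^{\rm Ney}-E\hat\theta$. By hypothesis $0\le g\le S_\tau^2/N$, so $g(x,x)=0$ for every $x$. Fix a population, and let the $\xi_i$ be independent and uniform on $\{y_{1i},y_{0i}\}$. The two couplings give $Eg(\xi,\xi')=Eg(\xi,\xi)=0$. Since $g\ge0$ and $(\xi,\xi')=(y_1,y_0)$ with positive probability, $g(y_1,y_0)=0$. ∎

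## 6. Proof of Theorem 4

Center both vectors and scale them so that $\|y_1\|^2+\|y_0\|^2=1$. Then
$$\delta\le Na_z\le1/\delta,\qquad\delta\le NV^H\le2/\delta,\qquad\|y_z[A_z]\|\le\delta^{-1/2}.$$
Call a sequence of vectors $x\in\mathbb R^N$ with $\|x\|\le1$ *diffuse* if $\max_i|x_i|=o(\sqrt N)$. By (5), $\Lambda_k(x)\le1$ whenever $\|x\|\le1$, and $\Lambda_k(x)\to0$ if $x$ is diffuse. Condition (7) says that both $y_z$ are diffuse, so sufficiency follows from (4).

For necessity, suppose that the plug-in interval is consistent but (7) fails. Pass to a subsequence and exchange the arms if needed. For some $\eta>0$ we then have $\max_i|y_{0i}|\ge\eta\sqrt N$, and one of two cases holds.

* **Case I:** $y_1$ is diffuse. Put $\Phi(F,G)=c(G,G)$.
* **Case II:** $\max_i|y_{1i}|\ge\eta\sqrt N$. Put $\Phi(F,G)=c(F,G)+c(F,G^-)$.

We will show that clipping $y_0$ lowers the population value of $\Phi$ by a constant, although the sample often fails to detect the clipping.

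**Step 1: $\Phi$ is estimated consistently.** We claim that
$$\Phi(\hat F_1,\hat F_0)-\Phi(F_1,F_0)\to0\quad\text{in probability}.\tag{18}$$
In Case II, this is consistency of $\hat V^H-\hat V^L$. In Case I, the geometric-mean bound in Lemma 6 shows that $s_1^2-S_1^2$ and $c(\hat F_1,\hat F_0)-c(F_1,F_0)$ tend to zero in probability. Consistency of $\hat V^H$ then forces the same for $s_0^2-S_0^2$, which gives (18).

**Step 2: clipping.** For integers $j\ge1$, put
$$\gamma_N(j)=N^{-1}\sum_iy_{0i}^2\,1\{|y_{0i}|>\sqrt N/j\}\in[0,1].$$
Along a further subsequence, $\gamma_N(j)\to\gamma(j)$ for every $j$, and $\gamma(j)$ increases to a limit $\gamma(\infty)$. Choose $j_N\to\infty$ slowly enough that $\gamma_N(j_N)\to\gamma(\infty)$.

Let $x$ be $y_0$ clipped to $[-\sqrt N/j_N,\sqrt N/j_N]$. Put $G=F_x$ and $\hat G=F_{x[A_0]}$. Since $x$ is diffuse, Lemma 6 gives
$$\Phi(\hat F_1,\hat G)-\Phi(F_1,G)\to0\quad\text{in probability}.\tag{19}$$

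**Step 3: the population changes.** For large $N$,
$$\Phi(F_1,F_0)-\Phi(F_1,G)\ge\eta^2/4.\tag{20}$$
In Case I, the left side is at least $\|y_0\|^2-\|x\|^2\ge\eta^2-j_N^{-2}$.

In Case II, the identity $K(u,v)+K(u,1-v)=\min(u^*,v^*)$ and (8) give
$$\Phi(F_1,F_0)=\iint\min\{F_1(s)^*,F_0(t)^*\}\,ds\,dt.$$
Clipping removes exactly the part of this integral with $|t|>\sqrt N/j_N$. Each $y_z$ is centered and has an entry of absolute value at least $\eta\sqrt N$. Hence $F_z^*\ge1/N$ on at least one of the intervals $\pm(\eta\sqrt N/2,\eta\sqrt N)$. For large $N$, the product of these two intervals lies in the removed region, and it contributes at least $\eta^2/4$.

**Step 4: the sample often does not.** Fix $\kappa>0$ and choose $j$ with $\gamma(\infty)-\gamma(j)<\delta\kappa^2$. At most $j^2$ units have $|y_{0i}|>\sqrt N/j$. For large $N$, all of them lie in $A_1$ with probability at least $(\delta/2)^{j^2}$. On that event, for large $N$,
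$$\|(y_0-x)[A_0]\|^2\le\delta^{-1}\{\gamma_N(j_N)-\gamma_N(j)\}\le\kappa^2 .$$
By (10), this implies $|\Phi(\hat F_1,\hat F_0)-\Phi(\hat F_1,\hat G)|\le2\kappa/\sqrt\delta$.

However, (18)–(20) show that this difference exceeds $\eta^2/8$ with probability tending to one. Taking $\kappa<\eta^2\sqrt\delta/16$ gives a contradiction. ∎

## 7. Two consequences

Both statements use $m\ge\delta N$ and the default $k$.

**Corollary 7 (coverage).** Under (7), for $W=\hat V^H$ or $W=\tilde V^H$,
$$\liminf P\big(|\hat\tau-\tau|\le z_{1-\alpha/2}\sqrt W\big)\ge1-\alpha .$$

This needs neither the third-moment assumption nor the nonsingularity assumption of [2, Corollary 1].

*Proof.* Normalize as in Section 6. By Theorem 4, $W/V^H\to1$ in probability. It suffices to consider subsequences along which $NV$ converges. If the limit is zero, Chebyshev's inequality shows that coverage tends to one.

Otherwise write $\hat\tau-\tau=\sum_i w_{i\pi(i)}$. Here $\pi$ is a uniform permutation, $I_1,I_0$ are fixed disjoint sets of sizes $n_1,n_0$, and
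$$w_{ij}=y_{1i}\Big(\frac{1\{j\in I_1\}}{n_1}-\frac1N\Big)-y_{0i}\Big(\frac{1\{j\in I_0\}}{n_0}-\frac1N\Big).$$
This array has zero row and column sums, so $\sum w_{ij}^2=(N-1)V$. For such arrays, Bolthausen [16] bounds the Kolmogorov distance between the standardized sum and the standard normal law by $C\sum|w_{ij}|^3/(NV^{3/2})$. This is at most $C\max|w_{ij}|/\sqrt V$, which tends to zero by (7). Since $V\le V^H$, the claim follows. ∎

**Corollary 8 (regression adjustment).** Suppose $\|y_z\|=O(1)$ and $\max_i|y_{zi}|=o(\sqrt N)$. Let $W'$ be $W$ computed from arbitrary data-dependent values $\hat y_z[A_z]$. If
$$e=\sum_z\|(\hat y_z-y_z)[A_z]\|\to0\quad\text{in probability},$$
then $W'-\theta=o_P(1/N)$.

Taking $y_z$ to be population residuals and $\hat y_z$ to be fitted residuals gives the consistency conclusion of [3, Proposition 1]. Neither a limit law nor uniform square-integrability is needed.

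*Proof.* By (4) and (5), $W-\theta=o_P(1/N)$. The statistic $NW$ is a linear combination, with bounded coefficients, of sample variances, plug-in covariances and block averages of inner products of $q$-vectors. By (9), (10) and Cauchy–Schwarz over the block choices, each of these changes by $O(e+e^2)$ when $y_z$ is replaced by $\hat y_z$. ∎
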